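\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\D}{\Diamond}
\newcommand{\Z}{\mathbb{Z}}

\title{Building with Boxes:\\ Modal Reduction Principles Simulate\\ Every Finitely Axiomatizable Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An old problem asks which extensions of $\K$ by modal reduction principles have the finite model property (FMP). We show that every modal formula $\lambda$ can be effectively turned into a finite set $\Phi_\lambda$ of unimodal reduction principles such that $\K\oplus\lambda$ and $\K\oplus\Phi_\lambda$ agree on the FMP, Kripke completeness, decidability, canonicity, and elementarity. It follows that no algorithm recognizes the finite sets of reduction principles whose logic has the FMP, even above $\K\oplus(\Box^{45}p\leftrightarrow\Box^{54}p)$.
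\end{abstract}

\section{Introduction}

Many of the first axioms one meets in modal logic, such as
\[
\Box p\to p,\qquad \Box p\to\Box\Box p,\qquad p\to\Box\D p,\qquad \Box\D p\to\D\Box p,
\]
have the form $Mp\to Np$, where $M$ and $N$ are strings of boxes and diamonds. These \emph{modal reduction principles} contain one variable, which occurs twice, and no Boolean connective besides the arrow. With so little syntax, one may hope for a general theory of the logics they axiomatize, and in particular for an answer to the following question:
\begin{equation}
\text{Which extensions of $\K$ by modal reduction principles have the FMP?}\tag{Q}\label{Q}
\end{equation}
Several classical results support this hope. Van Benthem \cite{vB76} described syntactically the reduction principles that have a local first-order correspondent. Fine's theorem on uniform formulas \cite{Fine75} gives the FMP for extensions of $\K\oplus\D\top$ by reduction principles whose two strings have equal length. Zakharyaschev \cite{Z97} obtained the FMP for every extension of $\mathbf{K4}$ by reduction principles, and counted the corresponding problem over $\K$ among ``the major challenges in completeness theory''. See also \cite[Problem 11.2]{CZ97} and \cite[Problem 6]{WZ07}.

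Over $\K$, much of the attention has gone to the axioms $\Box^np\to\Box^mp$. Gabbay \cite{Gab72} treated those with an exponent equal to $1$. Following work on decidability by Lyon and Ostropolski-Nalewaja \cite{LO24}, Knudstorp \cite{Kn25} recently proved the FMP for all sets of such axioms with $n>m>1$.

Starting from this, we ask how far a classification can be taken, and find that reduction principles are as complicated as modal axioms in general. For every formula $\lambda$ we compute a finite set $\Phi_\lambda$ of reduction principles such that $\K\oplus\Phi_\lambda$ has the FMP iff $\K\oplus\lambda$ does, and likewise for Kripke completeness, decidability, canonicity, and elementarity. Hence \eqref{Q} has no algorithmic answer. This remains so if $\K$ is replaced by $\K\oplus\Box^{54}p\to\Box^{45}p$, which is one of Knudstorp's logics, or by $\K\oplus\Box^{45}p\to\Box^{54}p$, which is a weakening of $\mathbf{K4}$. We also obtain that first-order definability is undecidable for finite sets of reduction principles, and that frame consequence between them is as hard as second-order logic. Our results concern finite sets of axioms; they do not settle these questions for a single reduction principle.

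The closest precedents are Thomason's simulation of several modalities by one \cite{Th75a} and the transfer theorems that Kracht and Wolter \cite{KW99} proved for it. We borrow Thomason's idea of marking positions by dead ends. Storing several variables in one is the idea behind matrix powers in universal algebra \cite{McK75}, and it is well known that reduction principles in \emph{several} modalities can encode string rewriting \cite{FP88}. The difficulty here is that we have one modality and no connectives, so that even the structure supporting the simulation must be enforced by reduction principles.

As in \cite{Kn25}, the argument consists of a lemma that puts frames into a convenient shape and a lemma that builds models. Section~\ref{sec:setup} states the two lemmas and derives the results from them. Section~\ref{sec:proofs} proves them.

\section{Setup and Results}\label{sec:setup}

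We use the basic modal language with primitives $\bot,\neg,\lor,\D$, and refer to \cite{BRV,CZ97} for background. A \emph{frame} is a general frame $\F=(W,R,\mathcal A)$, possibly empty, with $\mathcal A$ its algebra of \emph{admissible} sets. It is a \emph{Kripke frame} if all sets are admissible, and \emph{descriptive} if $\mathcal A$ consists of the clopens of a Stone topology in which $R$ is closed. Finite frames are understood to be Kripke frames. A logic is \emph{canonical} if its validity passes from every descriptive frame to the underlying Kripke frame, and \emph{elementary} if its Kripke frames are defined by a first-order sentence.

A \emph{word} is a finite string of boxes and diamonds. In any frame, a word $M$ acts as a monotone operation $P\mapsto MP$ on sets of points. Interchanging boxes and diamonds gives the \emph{dual} word $M^\partial$, and $M^\partial P=-M(-P)$, where $-$ is complement. A point without successors is a \emph{dead end}; other points are \emph{live}. We write $D_i:=\D^i\Box\varnothing$ for the set of points that reach a dead end in exactly $i$ steps.

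\begin{fact}\label{fact:desc}
Every normal logic is complete for its descriptive frames. Moreover \textnormal{(Esakia's lemma)}, in a Kripke or descriptive frame, if $x\in MP$ for all admissible $P\ni y$, then $x\in M\{y\}$.
\end{fact}

Fix a formula $\lambda$ of modal depth $d$ with variables among $p_1,\dots,p_e$, where $e\geq1$. Replace $\bot$ by $p_1\land\neg p_1$, pass to negation normal form, and replace each $\neg p_i$ by a new variable $\bar p_i$. Call the result $\beta$, and put
\[
\alpha:=\bigwedge_{j\leq d}\Box^j\bigwedge_{1\leq i\leq e}(p_i\lor\bar p_i).
\]
A frame validates $\lambda$ iff it validates $\alpha\to\beta$: use monotonicity of $\beta$ in one direction, and substitute $\neg p_i$ for $\bar p_i$ in the other.

Let $\psi_1,\dots,\psi_n$ be a list of distinct formulas, built from variables by $\land,\lor,\Box,\D$, that contains $\alpha$ and $\beta$ and in which every formula is preceded by all its proper subformulas. By default, it lists just the subformulas of $\alpha$ and $\beta$. Put $k:=2n^2$, and call the elements of $\Z_k$ \emph{registers}. The formula $\psi_a$ has the \emph{home} register $h_a:=2n(a-1)$ and the \emph{offset} $o_a:=2a-1$.

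\begin{definition}\label{def:wiring}
Given $(W,R)$, let $\Delta$ be the identity relation on $W$, and define relations $B_{rs}$ on $W$, for $r,s\in\Z_k$, as follows.
\begin{itemize}
\item $B_{rr}:=\Delta$.
\item If $r$ is even, then $B_{r,r+1}:=R$, and $B_{rs}:=\Delta$ for $s\neq r+1$.
\item If $\psi_b$ is an immediate subformula of $\psi_a$, then $B_{h_a+o_a,\,h_b+o_a}$ is $\Delta$ when the main connective of $\psi_a$ is $\land$ or $\lor$, and $R$ when it is $\Box$ or $\D$.
\item In all other cases, $B_{rs}:=\varnothing$.
\end{itemize}
The relation $S$ on $W\times\Z_k$ is given by $(w,r)\,S\,(v,s+1)$ iff $wB_{rs}v$.
\end{definition}

Note that $(w,r+1)$ is the only $S$-successor of $(w,r)$ with register $r+1$. In the frames we are going to axiomatize, each $S$-step is stretched into nine steps.

\begin{definition}
A frame $(X,Q)$ is \emph{graded} if its live points are assigned \emph{phases} in $\Z_9$ such that:
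\begin{enumerate}[label=(G\arabic*),leftmargin=40pt]
\item every point of phase $i$ has a live successor, and all its live successors have phase $i+1$;
\item only points of phase $1$ see dead ends, and every point of phase $0$ has a successor that sees no dead end.
\end{enumerate}
The \emph{core} $C$ is the set of points of phase $0$ that have a predecessor. A point of phase $0$ is \emph{flagged} if it lies in $D_2$.
\end{definition}

For $4\leq j\leq 9$, let $L_j:=\Box^{j-1}\D\Box^{9-j}$ and $U_j:=L_j^\partial$.

\begin{definition}
A \emph{circuit over} $(W,R)$ is a graded frame $(X,Q)$ with core $C=W\times\Z_k$, together with a map $g$ from the points of phase $0$ to $C$, such that:
\begin{enumerate}[label=(C\arabic*),leftmargin=40pt]
\item for $c=(w,r)\in C$, we have $gc=(w,r+1)$ and $Q^9[c]=S[c]$, and $c$ is flagged iff $r=0$;
\item $x\in L_j\{gx\}$ for all $x$ of phase $0$ and all $4\leq j\leq 9$;
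\item $Q[x]\subseteq Q[g^kx]$ for all $x$ of phase $0$.
\end{enumerate}
For $\F=(W,R,\mathcal A)$, call $P\subseteq C$ \emph{$\F$-admissible} if $\{w\mid (w,r)\in P\}\in\mathcal A$ for every $r$. A circuit over $\F$ is a general frame based on a circuit over $(W,R)$, in which the traces of admissible sets on $C$ are exactly the $\F$-admissible sets.
\end{definition}

Every $\F$ has a \emph{standard circuit}. To build it, attach to each $c\in W\times\Z_k$ a \emph{standard gadget}, consisting of new points $m_1,\dots,m_8,s_1,\dots,s_8$ with
\[
c\to m_1,s_1,\qquad m_i\to m_{i+1},\qquad s_i\to m_{i+1},s_{i+1}\qquad(1\leq i<8).
\]
Further, $m_8$ sees $gc$, the point $s_8$ sees all of $S[c]$, and if $c$ has register $0$, then $s_1$ also sees a new dead end. Condition (C2) holds because the diamond in $L_j$ can be used to move to $m_j$, or to $gc$ if $j=9$. The underlying set is a finite union of copies of $W$, and we declare a set admissible if it is so on each copy. The standard circuit is then descriptive, Kripke, or finite whenever $\F$ is.

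Since a reflexive point validates all reduction principles, we cannot axiomatize circuits alone. Call a frame \emph{trivial} if every point has exactly one successor and that successor is reflexive. We can now state the two lemmas.

\begin{lemma}[Representation]\label{lm:rep}
One can compute a finite set $\Phi_0$ of reduction principles, depending only on $\psi_1,\dots,\psi_n$, a further reduction principle $\rho_\lambda$, and a translation $\mu\mapsto\mu^*$ of formulas, such that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Trivial frames validate $\Phi_0$, $\rho_\lambda$, and every $\mu^*$. Circuits validate $\Phi_0$.
\item A circuit over $\F$ validates $\rho_\lambda$ iff $\F$ validates $\lambda$, and validates $\mu^*$ iff $\F$ validates $\mu$.
\item Every Kripke (descriptive) frame validating $\Phi_0$ is isomorphic to the disjoint union of a trivial frame and a circuit over a Kripke (descriptive) frame.
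\end{enumerate}
\end{lemma}

\begin{lemma}[Transfer]\label{lm:transfer}
From a formula $\varphi$ one can compute a finite family $\Sigma(\varphi)$ of finite sets of formulas such that, for every frame $\F$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $\varphi$ is satisfiable at a live point of a circuit over $\F$, then there is $\Gamma\in\Sigma(\varphi)$ each member of which is satisfiable in $\F$.
\item If there is such a $\Gamma$, then $\varphi$ is satisfiable in a circuit over a finite disjoint union of copies of $\F$. This circuit is Kripke (finite) if $\F$ is.
\end{enumerate}
\end{lemma}

Put $\Phi_\lambda:=\Phi_0\cup\{\rho_\lambda\}$.

\begin{theorem}\label{thm:main}
For every formula $\lambda$, the finite set $\Phi_\lambda$ of reduction principles is computable from $\lambda$, and each of the following properties holds of $\K\oplus\Phi_\lambda$ iff it holds of $\K\oplus\lambda$: the FMP, Kripke completeness, decidability, canonicity, elementarity.
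\end{theorem}

\begin{proof}
Write $\LL:=\K\oplus\lambda$ and $\LL^\circ:=\K\oplus\Phi_\lambda$. Fact~\ref{fact:desc}, Lemma~\ref{lm:rep}, and the existence of standard circuits give
\[
\mu\in\LL\quad\text{iff}\quad\mu^*\in\LL^\circ.
\]

\emph{From $\LL^\circ$ to $\LL$.} Decidability transfers by this equivalence. If $\mu^*$ fails in a (finite) Kripke frame for $\LL^\circ$, then it fails in the circuit part, which lies over a (finite) Kripke frame for $\LL$ refuting $\mu$. So completeness and the FMP transfer. Suppose $\LL^\circ$ is canonical and $\F$ is a descriptive $\LL$-frame. Then the Kripke frame underlying the standard circuit over $\F$ validates $\rho_\lambda$, so the one underlying $\F$ validates $\lambda$. Finally, the standard circuit consists of a fixed number of copies of $W$, joined by copies of $\Delta$ and $R$. Hence first-order sentences about it translate into first-order sentences about $(W,R)$, and elementarity transfers.

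\emph{From $\LL$ to $\LL^\circ$.} Call $\varphi$ \emph{easy} if it is satisfiable at a dead end or in a trivial frame. This is decidable, and an easy formula is satisfiable in an $\LL^\circ$-frame with at most two points. By Fact~\ref{fact:desc} and the two lemmas, $\varphi$ is $\LL^\circ$-consistent iff it is easy or some $\Gamma\in\Sigma(\varphi)$ consists of $\LL$-consistent formulas. So decidability transfers. If $\LL$ is complete (has the FMP), then by taking a disjoint union we find one (finite) Kripke frame for $\LL$ in which each member of such a $\Gamma$ is satisfiable. Lemma~\ref{lm:transfer}(b) then yields a (finite) Kripke frame for $\LL^\circ$ satisfying $\varphi$.

The Kripke frame underlying a circuit over $\F$ is a circuit over the Kripke frame underlying $\F$, so canonicity transfers by Lemma~\ref{lm:rep}. As for elementarity, every live point of a circuit lies in some $D_i$ with $i\leq 9k+2$, and then has phase $2-i$. Moreover, $gx$ is the unique $y$ with $x\in L_9\{y\}$, since by (C2) for $j=8$ some point of $Q^8[x]$ sees only $gx$. Thus the circuit part, the phases, the core, and $g$ are uniformly first-order definable. So is $(W,R)$, viewed on the flagged core points. Being the union of a trivial frame and a circuit over a model of a given sentence is therefore a first-order condition.
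\end{proof}

The simulation turns transitivity into a fixed reduction principle.

\begin{proposition}\label{prop:trans}
If $\K\oplus\lambda\supseteq\mathbf{K4}$, then $\K\oplus\Phi_\lambda$ contains $\Box^{45}p\leftrightarrow\Box^{54}p$.
\end{proposition}

\begin{proof}
Descriptive $\mathbf{K4}$-frames are transitive, and trivial frames validate the formula. So it suffices to show that $Q^{45}=Q^{54}$ in a circuit over a transitive $(W,R)$.

If $r$ is even, one $S$-step leads from $(w,r)$ to every $(w,s)$ with $s\neq r+2$, including $(w,r)$ itself, and to $(v,r+2)$ whenever $wRv$. Two steps lead to $(w,r+2)$. If $r$ is odd, one step leads to $(w,r+1)$. Hence, for all $t\geq4$, we have $(w,r)\,S^t\,(v,s)$ iff $w=v$ or $wRv$.

A $Q$-path of length $45$ or $54$ enters the core within nine steps and ends at most eight steps after its last core point. Between its first and last core points it therefore makes at least four, respectively five, $S$-steps. So it can be lengthened, respectively shortened, by nine.
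\end{proof}

We combine this with the following known results. We write $\Gamma\models\mu$ if every Kripke frame validating $\Gamma$ validates $\mu$.

\begin{fact}\label{fact:known}
Given $\lambda$, it is undecidable whether $\mathbf{K4}\oplus\lambda$ has the FMP, and whether it is decidable \textnormal{(Chagrov; see \cite{CZ93} and \cite[Chapter 17]{CZ97})}. It is undecidable whether $\K\oplus\lambda$ is Kripke complete \textnormal{\cite{Th82}}, and whether it is elementary \textnormal{\cite{Ch91,CC06}}. Second-order validity reduces effectively to the problem whether $\lambda\models\mu$ \textnormal{\cite{Th75b}}.
\end{fact}

\begin{corollary}
Given a finite set $\Phi$ of reduction principles, each of the following is undecidable: whether $\K\oplus\Phi$ has the FMP, is decidable, is Kripke complete, is elementary. The first two problems remain undecidable for sets $\Phi$ containing both $\Box^{54}p\to\Box^{45}p$ and $\Box^{45}p\to\Box^{54}p$.
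\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to Fact~\ref{fact:known}. For the last claim, apply it to $\lambda\land(\Box p\to\Box\Box p)$. By Proposition~\ref{prop:trans}, adding the two principles does not change the resulting logic.
\end{proof}

\begin{corollary}
Second-order validity reduces effectively to the problem whether $\Phi\models\rho$, for finite sets $\Phi\cup\{\rho\}$ of reduction principles.
\end{corollary}

\begin{proof}
Given $\lambda$ and $\mu$, take one list $\psi_1,\dots,\psi_n$ that serves both. By Lemma~\ref{lm:rep}, $\lambda\models\mu$ iff $\Phi_0\cup\{\rho_\lambda\}\models\rho_\mu$.
\end{proof}

\section{Proof of the Representation and Transfer Lemmas}\label{sec:proofs}

\subsection{Stage One: The Representation Lemma}

A reduction principle has to hold at every point, while our computations take place in the core. We therefore construct a word $T$ that acts as the identity on the core and is constantly true at nonzero phases. Prefixing both sides of a principle by $T$ confines it to the core. The main task is then to find principles that force $T$ to behave in this way.

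We start with words of length nine, which we call \emph{laps}. A lap \emph{fires} if it begins with $\D\D\Box$ or $\Box\Box\D$.

\begin{lemma}[sublemma for laps]\label{lm:lap}
Let $x$ be a point of phase $0$ in a graded frame, and let $u$ be a lap whose $i$th letter is $\Box$ and whose $j$th letter is $\D$, where $4\leq i,j\leq9$. If $x$ is flagged and $u$ fires, then $x\in uP$ iff $u$ begins with $\D$. Otherwise,
\[
x\in L_jP\ \Rightarrow\ x\in uP\ \Rightarrow\ x\in U_iP,
\]
and, if the frame is a circuit, $x\in uP$ iff $gx\in P$.
\end{lemma}

\begin{proof}
The first claim is immediate from $x\in D_2$. For the second, let $Y$ be the set of live points in $Q^2[x]$, and let $v$ be $u$ without its first two letters. We claim that
\[
Y\subseteq vP\ \Rightarrow\ x\in uP\ \Rightarrow\ Y\cap vP\neq\varnothing.
\]
If $x$ is not flagged, this follows from (G1). If $u$ begins with three equal letters, the dead ends in $Q^2[x]$ do not affect its value, and (G1) again suffices. If $u$ begins with $\D\Box$, the first implication follows from (G2) and the second from (G1). The case $\Box\D$ is dual.

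The claim applies to $L_j$ and $U_i$ as well, since they do not fire. Moreover, paths of length at most seven from $Y$ meet no dead ends, so at points of $Y$ the truth of $vP$ is preserved when boxes of $v$ are changed into diamonds. This gives the two implications. In a circuit, (C2) gives $x\in L_jP$ if $gx\in P$, and $x\in L_i(-P)=-U_iP$ if $gx\notin P$.
\end{proof}

Next, let $1\in I\subseteq\{1,\dots,8\}$. We define a \emph{filter word} $F_I=a_1a_2\cdots$ with $a_1=\D$, whose letters alternate except at certain \emph{doubling positions} $t$, where $a_{t+1}=a_t$. For $i=1,\dots,8$ in turn, we choose a block of $k$ doubling positions
\[
t,\ t+9,\ \dots,\ t+9(k-1),\qquad t\equiv1-i\pmod 9,
\]
starting more than nine letters after the previous block, or after the beginning of the word. Within a block the same letter is doubled each time, and postponing the start by nine changes this letter. We take the earliest start for which the doubled letter is $\D$ if $i\in I$, and $\Box$ if $i\notin I$. The word ends at the first multiple of $9k$ that lies more than nine letters after the last block. Note that $F_I$ never has three equal letters in a row.

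\begin{lemma}[sublemma for filters]\label{lm:filter}
In a circuit, $F_IP$ contains no dead end. It contains a point of phase $i\neq0$ iff $i\in I$, and a point $x$ of phase $0$ iff $g^kx\in P$.
\end{lemma}

\begin{proof}
The first claim holds since $F_I$ begins with $\D$. Any nine consecutive letters of $F_I$ form a lap to which Lemma~\ref{lm:lap} applies, and this lap fires iff it starts at a doubling position.

At phase $0$, split $F_I$ into laps starting at positions congruent to $1$ modulo $9$. None fires, and their number is a positive multiple of $k$. Since $g^k$ is the identity on $C$, the claim for phase $0$ follows.

From phase $i\neq0$, the first $9-i$ letters lead to the core, and the laps that follow start at positions congruent to $1-i$. Exactly $k$ of them fire, and these are consecutive. Starting from any core point, evaluation follows $g$ until a firing lap is read at a flagged point. This must happen, since one of any $k$ consecutive points of a $g$-orbit is flagged. So the remainder of the word is true throughout $C$ if $i\in I$, and false throughout $C$ otherwise. For $i\geq2$, the first $9-i$ steps meet no dead ends, and we are done. For $i=1$, we have $1\in I$, and the initial diamond can be witnessed by any live successor.
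\end{proof}

We shall use the following words:
\begin{gather*}
T:=F_{\{1,\dots,8\}},\qquad F:=F_{\{1,6,7,8\}},\qquad O:=T\D T,\\
A:=\D\Box\D\Box\D\Box\D\Box\D,\qquad J:=\Box\Box\D\Box\D\Box\D\Box\D.
\end{gather*}
By Lemma~\ref{lm:filter}, in a circuit $OP$ is the set of live points and $O^\partial P$ the set of dead ends, whatever $P$ is. By Lemma~\ref{lm:lap}, a core point $c$ lies in $AP$ iff $gc\in P$, and in $JP$ iff moreover $c$ is not flagged. Reading negative exponents modulo $k$, put
\[
Z_r:=A^{-r}JA^{r-1},\qquad E_r:=\prod_{s\neq r}Z_s,\qquad \D_B:=\D^9A^{-1}.
\]
On the core, $Z_r$ removes the points with register $r$ from its argument, and $E_r$ keeps only those points. Further, $(w,r)\in\D_BP$ iff $wB_{rs}v$ for some $(v,s)\in P$.

Let $M\sqsubseteq N$ abbreviate the reduction principle $TMp\to TNp$, and let $M\approx N$ abbreviate the pair $M\sqsubseteq N$, $N\sqsubseteq M$. In a circuit, $TP$ depends only on $P\cap C$ and agrees with $P$ on $C$. Hence $M\sqsubseteq N$ is valid there iff $MP\cap C\subseteq NP$ for all admissible $P$.

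\begin{definition}\label{def:axioms}
Let $\ell$ be the length of $O$. The set $\Phi_0$ consists of the following principles, with each biconditional counted as two.
\begin{enumerate}[label=(A\arabic*),leftmargin=40pt]
\item $\D Op\to Op$; \quad $\D O^\partial p\to\D Op$; \quad $\D\D O^\partial p\to\D\Box Op$; \quad and\\
$\D^iO^\partial p\to\Box^jOp$ for $1\leq i,j\leq\ell+1$ with $i\not\equiv j\pmod9$.
\item $U_iFp\to FAp$ for $i=4,5,6$; \quad $FAp\to L_jFp$ for $j=7,8,9$.
\item $TFp\leftrightarrow Tp$; \quad $T^\partial Fp\leftrightarrow T^\partial p$; \quad $TTp\leftrightarrow Tp$.
\item $\D p\to\D Tp$; \quad $\D p\to T\D p$.
\item $TA^kp\leftrightarrow Tp$; \quad $J^kO\sqsubseteq O^\partial$; \quad $\D\D O^\partial\sqsubseteq A^rJO$ for $0<r<k$.
\item For all $r,s\in\Z_k$, according as Definition~\ref{def:wiring} sets $B_{rs}$ to $\varnothing$, $\Delta$, or $R$:
\[
E_r\D_BE_s\approx O^\partial,\qquad E_r\D_BE_s\approx E_rA^{s-r},\qquad E_r\D_BE_s\approx E_rA^{-r}\D_BE_1A^{s-1}.
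\]
\end{enumerate}
\end{definition}

To define $\rho_\lambda$, we give each $\psi_a$ a word $G_a$. If $\psi_a$ is a variable, $G_a$ is empty. If its main connective is $\lor$ or $\D$, then
\[
G_a:=A^{o_a}\,\D_B\,Z_{h_a+o_a}\,A^{-o_a},
\]
and if it is $\land$ or $\Box$, then $G_a$ is the dual of this word. Put $G:=G_n\cdots G_1$. With $h$ and $h'$ the homes of $\alpha$ and $\beta$, we let $\rho_\lambda$ be
\[
E_hG\sqsubseteq A^{h'-h}G.
\]
Finally, $\mu^*:=\Box(\D\D\Box\bot\to\mu')$, where $\mu'$ results from $\mu$ on replacing each $\D$ by $\D_BE_1A^{-1}$.

\begin{proof}[Proof of Lemma~\ref{lm:rep}(a)]
In a trivial frame all nonempty words act alike and $D_2$ is empty, which gives the first claim. Now consider a circuit. The principles (A1) follow from (G1), (G2), and the values of $O$ and $O^\partial$.

For (A2), both antecedents begin with $\D$, so they fail at dead ends. At a point $x$ of phase $0$, the two sublemmas show that all three words $U_iF$, $FA$, and $L_jF$ test whether $gx\in P$. The other phases fall into two groups.
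\begin{itemize}
\item At phases $2,3,4,5$, the set $FAP$ is false, and we need $U_iFP$ to be false. Within nine steps, dead ends can be met only after $9,8,7,6$ steps, respectively. The next letter of $U_iF$ is then a diamond, so the remaining word is false there. A live point reached after nine steps has the original phase, and so falsifies $FP$. Thus every branch ends in falsity.
\item At phases $1,6,7,8$, the set $FAP$ is true, and we need $L_jFP$ to be true. Within nine steps, dead ends can be met only after $1,5,4,3$ steps, respectively. The next letter of $L_jF$ is then a box. Live points reached after nine steps satisfy $FP$. Thus every branch ends in truth.
\end{itemize}

The principles (A3) hold because $TP$ and $T^\partial P$ depend only on $P\cap C$, and $F$ and $T$ act as the identity on $C$. The first principle of (A4) holds at phase $8$ since all successors lie in $C$. It holds at other phases since there is a successor of nonzero phase. The second holds at phase $0$ by (C3), and at other phases its consequent is always true. Lastly, (A5) and (A6) follow from (C1) and the above descriptions of the words involved.
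\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:rep}(b)]
Suppose the main connective of $\psi_a$ is $\lor$ or $\D$, and evaluate $G_aP$ at $(w,h_b)$. The prefix $A^{o_a}$ moves to the odd register $r=h_b+o_a$. If $b\neq a$, then $r$ is not of the form $h_c+o_c$, so $B_{rs}=\varnothing$ for all $s\neq r$. Hence $(w,h_b)\in G_aP$ iff $(w,h_b)\in P$. If $b=a$, then $Z_r$ discards the contribution of $B_{rr}$. Hence $(w,h_a)\in G_aP$ iff $(v,h_c)\in P$ for some immediate subformula $\psi_c$ of $\psi_a$ and some $v$, where $v=w$ in the case of $\lor$ and $wRv$ in the case of $\D$. The cases $\land$ and $\Box$ are dual.

Define a valuation on $\F$ by $V_P(\psi_a):=\{w\mid(w,h_a)\in P\}$ for the variables $\psi_a$. Induction along the list gives
\[
(w,h_a)\in GP\quad\text{iff}\quad\F,V_P,w\Vdash\psi_a.
\]
As $P$ ranges over the admissible sets, $V_P$ ranges over all admissible valuations of these variables. So $\rho_\lambda$ is valid iff $\F$ validates $\alpha\to\beta$, that is, iff it validates $\lambda$.

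For $\mu^*$, the points of $D_2$ that have a predecessor are exactly the points $(w,0)$. On these, $\D_BE_1A^{-1}$ acts as the diamond of $R$. The claim follows by induction on $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:rep}(c)]
Let a Kripke or descriptive frame on $(X,Q)$ validate $\Phi_0$. Throughout, $P$ ranges over its admissible sets.

\textbf{Step 1: the grading.} Put $Y:=O\varnothing$. Since $O$ begins with $\D$, all points of $Y$ are live, and $D_0\subseteq O^\partial\varnothing$. Also $Y\subseteq D_1\cup\dots\cup D_\ell$, because a word applied to $\varnothing$ is false at any point that reaches no dead end within the length of the word. Taking $p$ to be $\varnothing$ in (A1), we obtain
\[
\D Y\subseteq Y,\qquad D_1\subseteq\D Y,\qquad D_2\subseteq\D\Box Y,\qquad D_i\subseteq\Box^jY,
\]
the last for $1\leq i,j\leq\ell+1$ with $i\not\equiv j\pmod 9$.

By the first two inclusions, $Y$ is the set of all live points from which a dead end is reachable. By the last, $Y\subseteq\Box Y\cup\Box\Box Y$. Together with $\D Y\subseteq Y$, this shows that live successors of points of $Y$ lie in $Y$. So the frame is the disjoint union of the admissible subframes $X_1:=Y\cup D_0$ and $X_2:=X\setminus X_1$, and $X_2$ has no dead ends.

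For $1\leq i\leq\ell+1$, give the points of $D_i$ the phase $2-i$. The last inclusion makes this unambiguous. If $y\in Y$ has a live successor, that successor lies in some $D_i$ with $i\leq\ell$, and then $y\in D_{i+1}$; so phases increase by one along $Q$. The second inclusion now gives (G1), and the third gives (G2). Thus $X_1$ is graded, and each phase is an admissible set.

\textbf{Step 2: $T$ acts as the identity.} Let $H$ consist of $X_2$ and the points of phase $0$, and let $H'$ consist of the points of $H$ that have a predecessor. We say that an inclusion holds \emph{on} a set if it holds after intersecting with that set. For a lap $u$, the value of $uP$ on $H$ depends only on $P\cap H'$.

Split $T$ into laps $u_1\cdots u_t$, and let $u$ be one of them or the dual of one. Then $u$ does not fire and has no three equal letters in a row. So it has a box at some position $i\in\{4,5,6\}$ and a diamond at some position $j\in\{7,8,9\}$. Hence, on $H$,
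\[
uFP\subseteq U_iFP\subseteq FAP\subseteq L_jFP\subseteq uFP.
\]
The inner inclusions are (A2). The outer ones hold at phase $0$ by Lemma~\ref{lm:lap}, and on $X_2$ because there are no dead ends. Applying $uFP=FAP$ repeatedly, we get $TFP=FA^tP=T^\partial FP$ on $H$. By (A3), then,
\begin{equation}\label{eq:selfdual}
TP=T^\partial P\quad\text{on }H.
\end{equation}

Let $P':=P\setminus TP$. By monotonicity, $TP'\subseteq TP\cap T(-TP)$. On $H$ we have $T(-TP)=-TTP=-TP$, by \eqref{eq:selfdual} and (A3). So $TP'$ is disjoint from $H$. Now let $y\in H'$ and $xQy$. All successors of $x$ lie in $H$, so $x\notin\D TP'$, and (A4) gives $y\notin P'$. Thus $P\subseteq TP$ on $H'$. Applying this also to $-P$ and using \eqref{eq:selfdual}, we conclude that
\begin{equation}\label{eq:id}
TP=P\quad\text{on }H'.
\end{equation}
By (A3), also $FP=P$ on $H'$. Therefore (A2) yields
\begin{equation}\label{eq:UL}
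U_iP\subseteq L_jP\quad\text{on }H,\qquad\text{for }i\in\{4,5,6\},\ j\in\{7,8,9\}.
\end{equation}

\textbf{Step 3: $X_2$ is trivial.} Consider the algebra of the generated subframe $X_2\cap H'$. On it, $T$ is the identity. Since $T$ begins with $\D$, the operation $\D$ is surjective; hence so are $\Box$ and $O$. The first principle of (A1) now gives $\D P\subseteq P$ on $X_2\cap H'$. As admissible sets separate points, each point of $X_2\cap H'$ sees only itself. Consequently, $TP=\D P$ and $T^\partial P=\Box P$ on $X_2$. By \eqref{eq:selfdual}, every point of $X_2$ has exactly one successor.

\textbf{Step 4: the core.} In the descriptive case $Q[X]$ is closed, and hence so is $C$. The traces of admissible sets on $C$ thus form either the power set of $C$ or the clopen algebra of the Stone space $C$. Every lap acts on this algebra. By \eqref{eq:id}, each axiom $M\sqsubseteq N$ gives $MP\subseteq NP$ on $C$.

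By (A5), $A^k$ is the identity of this algebra. So the monotone map $A$ has a monotone inverse and is a Boolean automorphism. Hence there is a permutation $g$ of $C$, a homeomorphism in the descriptive case, such that $g^k$ is the identity and $c\in AP$ iff $gc\in P$.

Lemma~\ref{lm:lap} gives $L_7P\subseteq AP\subseteq U_4P$ on $C$. With \eqref{eq:UL}, we get $U_iP\subseteq AP\subseteq L_jP$ on $C$ for $i=4,5,6$ and $j=7,8,9$. Passing to complements in the first inclusion, we see that $gc\in P$ implies $c\in L_jP$ for all $4\leq j\leq9$. By Fact~\ref{fact:desc}, (C2) holds at core points.

By Lemma~\ref{lm:lap} and \eqref{eq:UL}, $JP$ agrees with $AP$ at unflagged core points and fails at flagged ones. Also $OP\supseteq Y$ for every $P$, so on $X_1$ the words $O$ and $O^\partial$ define the live points and the dead ends. The rest of (A5) therefore says that, for each $c\in C$, there is exactly one $r\in\Z_k$ for which $g^rc$ is flagged. Let $W$ be the set of flagged core points, and identify $(w,r)$ with $g^rw$. Then $Z_r$ and $E_r$ act on $C$ as they do in a circuit.

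Write $wB'_{rs}v$ for $(w,r)\,Q^9\,(v,s+1)$, and put $R:=B'_{01}$. The principles (A6) say that the diamond of $B'_{rs}$ agrees on admissible sets with the diamond of the relation $B_{rs}$ defined from $(W,R)$. Hence $B'_{rs}=B_{rs}$; in the descriptive case we use here that both relations are closed. This proves (C1).

Equip $(W,R)$ with the traces of admissible sets. They are closed under the diamond of $R$, which is computed by $\D_BE_1A^{-1}$. So we have a Kripke, respectively descriptive, frame $\F$. Since $W$ is a trace and $A$ is an automorphism, the traces on $C$ are exactly the $\F$-admissible sets.

\textbf{Step 5: the other points of phase $0$.} Condition (C3) is trivial on $C$. So let $x\notin C$ have phase $0$, and let $xQy$. For every $P\ni y$, (A4) gives $x\in T\D P$. Then $\D P$ meets $C$: otherwise $x\in T\varnothing$, whereas by Lemma~\ref{lm:lap} each lap of $T$ sends $\varnothing$ to a set without points of phase $0$. Taking $P=\{y\}$ in the Kripke case, and using compactness of $C$ in the descriptive case, we find that $y$ has a predecessor in $C$.

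Let $y_1,y_2$ be successors of $x$, with predecessors $c_1,c_2\in C$. Write $L_7=\Box L'$ and $U_4=\D U'$. At points of phase $1$ we have $L'P\subseteq U'P$: pass to a live successor, and change boxes into diamonds. If $gc_1\in P$, then $c_1\in L_7P$, so $y_1\in L'P$, and hence $x\in U_4P$. By \eqref{eq:UL}, $x\in L_7P$. So $y_2\in L'P$, whence $c_2\in U_4P$ and $gc_2\in P$. As this holds for all $P$, we get $gc_1=gc_2$, and so $c_1=c_2$.

Thus $Q[x]\subseteq Q[c]$ for a single $c\in C$. Put $gx:=gc$. Then $g^kx=c$, which gives (C3). Condition (C2) passes from $c$ to $x$ because every $L_j$ begins with a box. So $X_1$ is a circuit over $\F$.
\end{proof}

\subsection{Stage Two: The Transfer Lemma}

A circuit is not determined by the frame beneath it, since the points between core points can be arranged in many ways. However, a given formula sees only finitely many such arrangements, and we can record them by propositional variables. The descriptions we use are a variant of Fine's normal forms \cite{Fine75}.

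Fix $\varphi$, of modal depth $m$. A \emph{type} is a set of subformulas of $\varphi$ that respects the truth conditions for $\bot$, $\neg$, and $\lor$.

\begin{definition}
Let $0\leq i\leq8$. A \emph{cell of phase $i$} is a finite tree of height $9-i$ in which every node carries a type. Nodes of depth $9-i$ are \emph{exits}, and also carry a register; the type and register together form the \emph{label} of the exit. Other leaves are dead ends, and the remaining nodes of depth $j$ have phase $i+j$. We require that:
\begin{enumerate}[label=(\roman*)]
\item (G1) and (G2) hold at all nodes other than exits, with exits counted as live and of phase $0$;
\item a subformula $\D\psi$ belongs to the type of a node other than an exit iff $\psi$ belongs to the type of one of its children;
\item no node has two isomorphic immediate subtrees.
\end{enumerate}
An \emph{$r$-cell} is a cell of phase $0$, tagged with the register $r$, which contains a dead end iff $r=0$, and whose root lies in $L_jP$ for all $4\leq j\leq9$, where $P$ is the set of exits with register $r+1$. Its \emph{label} consists of the type of its root and $r$.
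\end{definition}

By (iii), there are finitely many cells up to isomorphism, and they can be listed effectively. In a model on a circuit, every live point has a cell: unravel the model from that point until the core is next reached, record types and registers, and delete duplicate subtrees from the leaves upward. By (C1) and (C2), the cell of a core point $(w,r)$ is an $r$-cell. In particular, $r$-cells exist for every $r$.

\begin{proof}[Proof of the Transfer Lemma~\ref{lm:transfer}]
For each $r$, enumerate the $r$-cells and take a variable $p_t$ for each of them. A valuation on $\F$ then assigns to every $c=(w,r)$ an $r$-cell $t(c)$: the first one whose variable is true at $w$, or simply the first one if there is none such. We give $c$ the label of $t(c)$. For an $r$-cell $t$, the condition $t(w,r)=t$ is expressed at $w$ by a Boolean formula $\theta_t$.

Call $c$ \emph{coherent} if the labels of the exits of $t(c)$ are exactly the labels of the points of $S[c]$. Each $B_{rs}$ is one of $\varnothing,\Delta,R$. So coherence of $(w,r)$ is expressed at $w$ by a formula of modal depth at most one, which does not depend on $\F$. Let $\gamma$ be the conjunction of these $k$ formulas, and put
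\[
\chi_t:=\theta_t\land\bigwedge_{j\leq m}\Box^j\gamma.
\]

A \emph{plan} consists of a cell $t_0$ whose root type contains $\varphi$, and a set $\mathcal T$ of tagged cells, each an $r$-cell for some $r$, such that:
\begin{itemize}
\item if $t_0$ has nonzero phase, then the label of each exit of $t_0$ is the label of a member of $\mathcal T$;
\item if $t_0$ has phase $0$, then there is a member of $\mathcal T$ whose immediate subtrees include those of $t_0$.
\end{itemize}
Let $\Sigma(\varphi)$ consist of the sets $\{\chi_t\mid t\in\mathcal T\}$, as $(t_0,\mathcal T)$ ranges over the plans.

\textbf{(a)} Suppose $\varphi$ holds at a live point $x$ of a model on a circuit over $\F$. For each $r$-cell $t$, let $p_t$ be true at $w$ iff $t$ is the cell of $(w,r)$. This valuation is admissible. Indeed, registers are traces of admissible sets, and having a given cell is expressed by a modal formula in these sets and the subformulas of $\varphi$. Since $Q^9[c]=S[c]$, every core point is coherent. So $\chi_t$ is satisfiable in $\F$ whenever $t$ is the cell of a core point.

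Let $t_0$ be the cell of $x$, and let $\mathcal T$ be the set of cells of core points. This is a plan, where for $x$ of phase $0$ we use (C3).

\textbf{(b)} Let $(t_0,\mathcal T)$ be a plan such that each $\chi_t$ with $t\in\mathcal T$ is satisfiable in $\F$. After replacing $\F$ by a finite disjoint union of copies, we may assume that one valuation satisfies each $\chi_t$ at some world $w_t$. For an $r$-cell $t\in\mathcal T$, put $c_t:=(w_t,r)$.

We build a circuit on the core $W\times\Z_k$. If $c$ is not coherent, attach a standard gadget to it. If $c$ is coherent, attach a copy of $t(c)$ with root $c$, and replace every arrow to an exit by arrows to all points of $S[c]$ that have the label of that exit. By coherence, every exit is replaced by at least one point, and $Q^9[c]=S[c]$. So (G1), (G2), and (C1) hold. Since $gc$ is the only point of $S[c]$ with register $r+1$, where $r$ is the register of $c$, all exits with that register are replaced by $gc$ alone. The definition of an $r$-cell thus gives (C2). Condition (C3) is trivial on the core.

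The added points are pairs $(c,y)$, where $y$ ranges over a fixed finite set of nodes. Declare a set $P$ admissible if $P\cap C$ and all the sets $\{c\mid(c,y)\in P\}$ are $\F$-admissible. These sets form an algebra closed under $\D$. To see this, note that the set of coherent points and the sets $\{c\mid t(c)=t\}$ are $\F$-admissible, and that preimages under $g$ and $S$ preserve $\F$-admissibility.

Next, we add a point $x$ carrying the root type of $t_0$. If $t_0$ has nonzero phase, add a copy of $t_0$ with root $x$, replacing each exit by a point $c_t$ with the same label. If $t_0$ has phase $0$, choose $t\in\mathcal T$ whose immediate subtrees include those of $t_0$. The point $c_t$ is coherent, so we can let $x$ see the corresponding successors of $c_t$, and put $gx:=gc_t$. Conditions (G1) and (G2) hold at $x$ because $t_0$ is a cell, and (C2) and (C3) hold because $Q[x]\subseteq Q[c_t]$. In either case we have added finitely many points, none of them seen by an old point, and we let admissible sets contain them arbitrarily. The result is a circuit over $\F$, and it is Kripke (finite) if $\F$ is.

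Finally, make a variable of $\varphi$ true at exactly those points that carry a type containing it. This valuation is admissible. Consider a point within $m$ steps of $x$. Either it was added together with $x$, or it belongs to what was attached to a core point $(w,r)$, where $w$ is within $m$ steps of some $w_t$. In the latter case $(w,r)$ is coherent, by $\chi_t$. So in both cases the point carries a type, and that type contains a subformula $\D\psi$ iff $\psi$ belongs to the type of a successor.

By induction on subformulas $\psi$ of $\varphi$, it follows that at every point within $m-\mathrm{md}(\psi)$ steps of $x$, where $\mathrm{md}$ is modal depth, $\psi$ is true iff it belongs to the type of the point. In particular, $\varphi$ is true at $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vB76} J. van Benthem. Modal reduction principles. \emph{Journal of Symbolic Logic} 41, 1976.

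\bibitem{BRV} P. Blackburn, M. de Rijke, and Y. Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{CC06} A. Chagrov and L. Chagrova. The truth about algorithmic problems in correspondence theory. In \emph{Advances in Modal Logic} 6, 2006.

\bibitem{CZ93} A. Chagrov and M. Zakharyaschev. The undecidability of the disjunction property of propositional logics and other related problems. \emph{Journal of Symbolic Logic} 58, 1993.

\bibitem{CZ97} A. Chagrov and M. Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem{Ch91} L. Chagrova. An undecidable problem in correspondence theory. \emph{Journal of Symbolic Logic} 56, 1991.

\bibitem{FP88} L. Fari\~nas del Cerro and M. Penttonen. Grammar logics. \emph{Logique et Analyse} 31, 1988.

\bibitem{Fine75} K. Fine. Normal forms in modal logic. \emph{Notre Dame Journal of Formal Logic} 16, 1975.

\bibitem{Gab72} D. M. Gabbay. A general filtration method for modal logics. \emph{Journal of Philosophical Logic} 1, 1972.

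\bibitem{Kn25} S. B. Knudstorp. Knocking down boxes: The FMP for $\K\oplus\Box^{m+k}p\to\Box^mp$. arXiv preprint, October 2025.

\bibitem{KW99} M. Kracht and F. Wolter. Normal monomodal logics can simulate all others. \emph{Journal of Symbolic Logic} 64, 1999.

\bibitem{LO24} T. S. Lyon and P. Ostropolski-Nalewaja. Decidability of quasi-dense modal logics. In \emph{Proceedings of LICS}, 2024. arXiv:2405.10094.

\bibitem{McK75} R. McKenzie. On spectra, and the negative solution of the decision problem for identities having a finite nontrivial model. \emph{Journal of Symbolic Logic} 40, 1975.

\bibitem{Th75a} S. K. Thomason. Reduction of tense logic to modal logic II. \emph{Theoria} 41, 1975.

\bibitem{Th75b} S. K. Thomason. Reduction of second-order logic to modal logic. \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 21, 1975.

\bibitem{Th82} S. K. Thomason. Undecidability of the completeness problem of modal logic. In \emph{Universal Algebra and Applications}, Banach Center Publications 9, 1982.

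\bibitem{WZ07} F. Wolter and M. Zakharyaschev. Modal decision problems. In \emph{Handbook of Modal Logic}. Elsevier, 2007.

\bibitem{Z97} M. Zakharyaschev. Canonical formulas for K4. Part III: The finite model property. \emph{Journal of Symbolic Logic} 62, 1997.

\end{thebibliography}

\end{document}
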